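\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}

\begin{document}
\title[H\"older, Smooth and Analytic Closures of Ideals]{Generators for the H\"older, Smooth and Analytic Closures of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Put $\RR=\R[x_1,\cdots,x_n]$, and let $\A=(A_{ij})$ be an $N\times M$ matrix of semialgebraic functions on $\R^n$, which need not be continuous. Consider the system
\begin{equation}\label{sys}
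\A(x)F(x)=f(x)\qquad(x\in\R^n).
\end{equation}
If $\mathcal X$ is an $\RR$-module of functions on $\R^n$, the \underline{$\mathcal X$-closure} $[\A;\mathcal X]$ is the module of all $f\in\RR^N$ for which \eqref{sys} has a solution $F$ with components in $\mathcal X$. When $N=1$ it is an ideal.

Fefferman and Luli \cite{FLgen,FLsol} computed generators for $[\A;C^m]$, where $m$ is a given nonnegative integer. In this paper we compute generators for the closures in all H\"older classes, in $C^\infty$, in the Denjoy--Carleman classes, and in the class $C^{\an}$ of real-analytic functions.

A \underline{modulus of continuity} is a nondecreasing function $\omega:(0,1]\to(0,1]$ such that $\omega(0+)=0$, $\omega(1)=1$, and $\omega(r)/r$ is nonincreasing. The space $C^{m,\omega}$ consists of the $C^m$ functions whose $m^{th}$ derivatives have modulus of continuity $O(\omega)$ on each ball. Growth at infinity is never restricted. For $\omega(r)=r^\alpha$, $0<\alpha\le1$, we write $C^{m,\alpha}$ and speak of \underline{smoothness} $s=m+\alpha$. For $0\le\alpha<1$, the space $c^{m,\alpha}$ is defined in the same way with $o(r^\alpha)$ in place of $O(\omega)$. Thus $c^{m,0}=C^m$. A \underline{semialgebraic differential operator} is a linear differential operator with semialgebraic coefficients, taking $\R^N$-valued functions to scalar functions.

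\begin{theorem}\label{thm-holder}
Given $\A$ and $m$, we can compute real algebraic numbers $0=\alpha_0<\cdots<\alpha_K=1$ and generators for modules $\mathcal M_1\supset\cdots\supset\mathcal M_K$ such that
\begin{align*}
[\A;C^{m,\alpha}]&=\mathcal M_j\quad\text{for }\alpha_{j-1}<\alpha\le\alpha_j,\\
[\A;c^{m,\alpha}]&=\mathcal M_j\quad\text{for }\alpha_{j-1}\le\alpha<\alpha_j.
\end{align*}
For each $j$ we can compute finitely many semialgebraic differential operators which annihilate a $C^\infty$ vector $f$ if and only if \eqref{sys} is solvable in one, and then in each, of the spaces attached to $j$ above. We can also compute a finite list of modules that contains $[\A;C^{m,\omega}]$ for every $\omega$.
\end{theorem}

In particular $[\A;C^m]=\mathcal M_1$, so the case $\alpha=0$ recovers the results of \cite{FLgen,FLsol} on $C^m$. Our proof uses the algebraic algorithms of \cite{FLgen}, but it does not use \cite{FLsol} or Glaeser refinement. The theorem also determines the closure for any space that lies between $C^{m,1}$ and $\bigcap_{\alpha<1}C^{m,\alpha}$, such as the Zygmund class: it is $\mathcal M_K$.

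Next, let $\Lambda=(\Lambda_k)$ be an increasing sequence with $\Lambda_0=1$, $\Lambda_k\ge k$ and $\sup\Lambda_{k+1}/\Lambda_k<\infty$. The \underline{Denjoy--Carleman class} $C^\Lambda$ consists of the smooth $F$ that satisfy $|\partial^\beta F|\le C(C\Lambda_{|\beta|})^{|\beta|}$ for all $\beta$ on each ball, with $C$ depending on $F$ and the ball. The choice $\Lambda_k=k+1$ gives $C^{\an}$.

\begin{theorem}\label{thm-smooth}
Given $\A$, we can compute generators for $[\A;C^\infty]$ and for $[\A;C^{\an}]$. Moreover, $[\A;C^\infty]=\bigcap_m[\A;C^m]$, and
\[
[\A;C^\Lambda]=\begin{cases}[\A;C^\infty]&\text{if }\sum1/\Lambda_k<\infty,\\ [\A;C^{\an}]&\text{if }\sum1/\Lambda_k=\infty.\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor}
Given $\A$ and a semialgebraic $g:\R^n\to\R^N$, we can decide whether $\A F=g$ has a continuous, a $C^\infty$, or a real-analytic solution. If it has a continuous solution but no $C^\infty$ solution, then there is a largest $s$ for which it has a solution of smoothness $s$. This $s$ is algebraic, and we can compute it.
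\end{corollary}

Two further results show that these statements are sharp. First, nothing more can be said about the critical exponent, even for ideals.

\begin{theorem}\label{thm-alg}
For every real algebraic number $s_0>0$ there are binomials $A_1,\cdots,A_M$ and a monomial $f$, with integer coefficients, such that $\sum A_jF_j=f$ has a solution of smoothness $s$ if and only if $s\le s_0$.
\end{theorem}

Second, one would like a single computation that describes the closures for all finite $m$ at once. No such description can be explicit enough to test for equality.

\begin{theorem}\label{thm-undec}
The following problems, with data defined over $\mathbb Q$, are undecidable.
\begin{itemize}
\item[(a)] Given semialgebraic matrices $\A,\B$, decide whether $[\A;C^m]=[\B;C^m]$ for all $m$.
\item[(b)] Given two lists of polynomials and a polynomial $g$, decide whether, for all $m$, the $C^m$-closures of the two lists contain the same multiples of $g$.
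\end{itemize}
\end{theorem}

The study of the $C^0$-closure began with Brenner \cite{Br} and Epstein--Hochster \cite{EH}, and that case was settled by Fefferman--Koll\'ar \cite{FK} and Koll\'ar \cite{Ko}. Our starting point for Theorem \ref{thm-holder} is the finiteness principle of \cite{FLjets}, which treats one $f$ and one $\omega$ at a time. For polynomial $\A$, the $C^\infty$-closure is understood through Malgrange's theorem that formal solvability at every point implies smooth solvability \cite{Ma}. The difficulty in Theorem \ref{thm-smooth} is that $\A$ may branch and jump. Bierstone--Campesato--Milman \cite{BCM} use uniformization and Chevalley-type estimates to find semialgebraic solutions of such systems with a loss of derivatives, and Lemma \ref{lem-smooth} below borrows that strategy. See also Fernando--Ghiloni \cite{FG} on smooth and Nash extension of semialgebraic functions. Lemma \ref{lem-an} uses quasianalytic continuation in the spirit of \cite{BBB}. A different H\"older closure operation, for complex spaces, is studied in \cite{BR}.

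Three examples show what the proofs must deal with.

\begin{example}\label{ex1}
On $\R^4$, the equation
\[
x_2^3(x_1^2x_2^2+y_1^2)F_1+x_1(x_1^2x_2^4+y_2^2)F_2=x_1^3x_2^5
\]
has a $C^{0,\alpha}$ solution if and only if $\alpha\le(3-\sqrt5)/2$.
\end{example}

This is a case of Lemma \ref{lem-binom}. Near the curve $x_2=x_1^\theta$, $y=0$, the unknown $F_1$ alone can solve the equation with H\"older exponent $1/(1+\theta)$, and $F_2$ alone with exponent $\theta/(1+2\theta)$. The worst $\theta$ is the golden ratio. In general, we use duality and resolution of singularities to reduce \eqref{sys} to finitely many competitions of this kind among monomials. The resolution does not depend on $\omega$, which is why we can handle all $\omega$ together.

\begin{example}
On $\R^2$, the $C^m$-closure of $x^2+y^2$ is $(x^2+y^2)+(x,y)^{m+3}$.
\end{example}

These ideals never stabilize, so we cannot find $[\A;C^\infty]$ by taking $m$ large. Instead we pass to a normal variety $X$, finite over $\C^n$, on which the entries of $\A$ become rational functions. Smooth solvability turns into a condition on local rings along a semialgebraic set $Z\subset X$, and that condition can be read off from a primary decomposition.

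\begin{example}
On $\R$, let $\A=(\mathbb I_{x<1},\mathbb I_{x>0})$, where $\mathbb I$ denotes an indicator function. Then $[\A;C^\infty]=\RR$, but $[\A;C^{\an}]=0$.
\end{example}

Here an analytic solution must also satisfy the continuations of the given equations. We allow for this by enlarging $Z$, and then the same algorithm applies.

We give no bounds on running time, and we do not treat Sobolev spaces with finite exponent.

\section{Preliminaries}

Let $\mathcal P$ be the space of $\R^M$-valued polynomials of degree at most $m$ on $\R^n$, and let $J^m_xF$ be the $m^{th}$ Taylor polynomial of $F$ at $x$. For each $x$, the space $\mathcal P$ is a module over the ring of $m$-jets at $x$. We quote a special case of \cite[Theorem 1]{FLjets}, which extends work of Fefferman \cite{Fe} and, for $m=0$, of Shvartsman \cite{Sh}.

\begin{theorem}[Finiteness principle]\label{thm-fin}
There is an integer $k\ge2$, determined by $m,n,M$, with the following property. Let $\omega$ be a modulus of continuity, $E\subset\R^n$ and $C>0$. For each $x\in E$, let $H_x\subset\mathcal P$ be a translate of a submodule over the $m$-jets at $x$. Suppose that for every $S\subset E$ with at most $k$ points there are $P^x\in H_x$ $(x\in S)$ such that
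\[
|\partial^\beta P^x(x)|\le C,\qquad|\partial^\beta(P^x-P^y)(y)|\le C\omega(|x-y|)|x-y|^{m-|\beta|}
\]
for $|\beta|\le m$ and $x,y\in S$, the second inequality being required when $0<|x-y|\le1$. Then some $F\in C^{m,\omega}$ satisfies $J^m_xF\in H_x$ for all $x\in E$.
\end{theorem}

A nonzero vector in a subspace of a Euclidean space is \underline{elementary} if its support is minimal among the nonzero vectors of that subspace. Its support determines it up to a scalar.

\begin{lemma}\label{lem-dual}
Let $V\subset\R^p\times\R^{p'}$ be a subspace, $g\in\R^p$, and $u_1,\cdots,u_{p'}\ge0$. Then $V$ contains a point $(g,\ell)$ with all $|\ell_\nu|\le u_\nu$ if and only if $|\lambda\cdot g|\le\sum|\mu_\nu|u_\nu$ for every elementary vector $(\lambda,\mu)$ of $V^\perp$.
\end{lemma}

\begin{proof}
By the separation theorem, the compact convex set $\{g\}\times\prod[-u_\nu,u_\nu]$ meets $V$ if and only if the inequality holds for all $(\lambda,\mu)\in V^\perp$. Every vector of $V^\perp$ is a sum of elementary vectors with no cancellation in any coordinate \cite{Ro}, so the elementary vectors suffice.
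\end{proof}

For the next two lemmas, fix vectors $a_\nu,b_\nu\in\N^q$ indexed by a finite, possibly empty set $I$. Fix an integer $\kappa\ge1$ that bounds the entries of all $a_\nu+b_\nu$. Put
\begin{equation}\label{W}
W_\omega(t)=\sum_{\nu\in I}t^{a_\nu}\omega(t^{b_\nu}),\qquad t\in(0,1]^q.
\end{equation}
Since $\theta\omega(r)\le\omega(\theta r)\le\omega(r)$ for $0<\theta\le1$,
\begin{equation}\label{mono}
W_\omega\text{ is nondecreasing and }t_j^{-\kappa}W_\omega\text{ is nonincreasing in each }t_j.
\end{equation}
We call $\gamma\in\{0,\cdots,\kappa\}^q$ \underline{forbidden} for $\omega$ if $\inf_tW_\omega(t)/t^\gamma=0$. Given $\gamma$, we split $t=(t',t'')$ and $\gamma=(\gamma',\gamma'')$, where the primed coordinates are those with $\gamma_j<\kappa$.

\begin{lemma}\label{lem-mono}
Let $h(t,w)$ be smooth near $[0,1]^q\times(0,1]^{q'}$. The following are equivalent.
\begin{itemize}
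\item[(a)] For each $\varepsilon>0$ there is $C$ such that $|h(t,w)|\le CW_\omega(t)$ on $(0,1]^q\times[\varepsilon,1]^{q'}$.
\item[(b)] For each forbidden $\gamma$ we have $\partial_{t'}^{\gamma'}h=0$ on the face $\{t'=0\}$ of $[0,1]^q\times(0,1]^{q'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a), and suppose $\partial_{t'}^{\gamma'}h\ne0$ at a point $(0,t_0'',w)$ of the face. We may take $t''_0$ to have positive entries. At this point, form the finite difference of $h$ of order $\gamma'$ in the primed variables, with steps $t_j/\kappa$. For small $t'$ its absolute value is at least $c\,(t')^{\gamma'}$ with $c>0$. By (a) and \eqref{mono}, it is at most $CW_\omega(t',\mathbf 1)$, where $\mathbf 1=(1,\cdots,1)$. Hence $(t')^{\gamma'}\le CW_\omega(t',\mathbf 1)$ for small $t'$. Replacing $t'$ by a small fixed multiple and using \eqref{mono}, we get the same bound, with a new $C$, for all $t'$. By \eqref{mono} again,
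\[
t^\gamma\le C\,(t'')^{\gamma''}W_\omega(t',\mathbf 1)\le CW_\omega(t).
\]
So $\gamma$ is not forbidden, which proves (b).

Assume (b). Apply Taylor's formula at $t_j=0$, with integral remainder of order $\kappa$, to each variable $t_j$ in turn. This gives
\[
h=\sum_{\gamma\in\{0,\cdots,\kappa\}^q}t^\gamma H_\gamma,
\]
where $H_\gamma(t,w)$ is a weighted average of values of $\partial_t^\gamma h(\cdot,w)$ on the face $\{t'=0\}$. Each $H_\gamma$ is bounded for $w\in[\varepsilon,1]^{q'}$. If $\gamma$ is forbidden, then $H_\gamma=0$, as we see by differentiating (b) along the face. The remaining terms are $O(W_\omega)$.
\end{proof}

\begin{lemma}\label{lem-exp}
For each $\gamma$ we can compute an algebraic number $\alpha(\gamma)\in[0,1]$ with the following properties.
\begin{itemize}
\item[(a)] For $0<\alpha\le1$, $\gamma$ is forbidden for $r^\alpha$ if and only if $\alpha>\alpha(\gamma)$.
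\item[(b)] If $\alpha(\gamma)\le\alpha<1$ and $\omega(r)=o(r^\alpha)$, then $\gamma$ is forbidden for $\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t_j=e^{-v_j}$. Then $\gamma$ is forbidden for $r^\alpha$ if and only if
\begin{equation}\label{vn}
\text{some }v\in[0,\infty)^q\text{ satisfies }(a_\nu+\alpha b_\nu-\gamma)\cdot v>0\text{ for all }\nu\in I.
\end{equation}
(Such conditions are familiar from von Neumann's growth model \cite{vN}.) The set of $\alpha\in(0,1]$ satisfying \eqref{vn} is relatively open, upward closed, and semialgebraic over $\mathbb Q$. So it is an interval $(\alpha(\gamma),1]$, possibly empty, whose endpoint is algebraic and is found by quantifier elimination. This proves (a).

For (b), write $\omega(e^{-u})=e^{-\alpha u-\phi(u)}$. Then $\phi$ is bounded below on $[0,\infty)$ and tends to $+\infty$. Put $c_\nu=a_\nu+\alpha b_\nu-\gamma$, and fix a real number $T$. We show, by induction on the size of $I'\subset I$, that some $v\in[0,\infty)^q$ satisfies
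\begin{equation}\label{goal}
c_\nu\cdot v+\phi(b_\nu\cdot v)>T\quad\text{for all }\nu\in I'.
\end{equation}
The case $I'=I$, with $T$ arbitrary, gives (b).

The empty set is trivial, so let $I'\neq\emptyset$. The vectors $(c_\nu\cdot v,b_\nu\cdot v)_{\nu\in I'}$ with $v\in[0,\infty)^q$ form a finitely generated cone, which is therefore closed. By (a), for each small $\varepsilon>0$ this cone contains a unit vector with $c_\nu\cdot v+\varepsilon b_\nu\cdot v>0$ for all $\nu\in I'$. Passing to a limit, we find $v^*\in[0,\infty)^q$ such that $c_\nu\cdot v^*\ge0$ for all $\nu\in I'$, and
\[
I''=\{\nu\in I':c_\nu\cdot v^*=b_\nu\cdot v^*=0\}\ne I'.
\]
Let $v$ satisfy \eqref{goal} for $I''$. When we replace $v$ by $v+\lambda v^*$ and let $\lambda\to+\infty$, the left side of \eqref{goal} is unchanged for $\nu\in I''$, and tends to $+\infty$ for $\nu\in I'\setminus I''$. This completes the induction.
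\end{proof}

We write $\OO_a$ for the ring of holomorphic germs at $a\in\C^n$, and $(\OO_{X,b},\mathfrak m_b)$ for the analytic local ring of a complex variety $X$ at $b$. A hat denotes completion. The following fact is standard.

\begin{lemma}\label{lem-chev}
Let $X$ be a normal affine variety of dimension $e$, and let $\varphi:(\C^q,t^0)\to(X,b)$ be a holomorphic germ of generic rank $e$. Then $g\mapsto g\circ\varphi$ is injective on $\hat\OO_{X,b}$. For every $l$ there is $m$ such that $g\in\hat{\mathfrak m}_b^l$ whenever $g\circ\varphi$ vanishes to order $m$ at $t^0$.
\end{lemma}

\begin{proof}
By Zariski's theorem \cite[Chapter VIII]{ZS}, $\hat\OO_{X,b}$ is a domain. Let $\zeta:X\to\C^e$ be a finite map with $\zeta(b)=0$. Since $\hat\OO_{X,b}$ is finite over $\C[[\zeta]]$, a nonzero kernel would contain a nonzero $G\in\C[[\zeta]]$. Take such a $G$ of least order. As $\zeta\circ\varphi$ has generic rank $e$, differentiating $G(\zeta\circ\varphi)=0$ shows that every $\partial_jG$ lies in the kernel, a contradiction.

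The ideals $\{g:\operatorname{ord}(g\circ\varphi)\ge m\}$ therefore decrease to zero. By Chevalley's theorem on complete local rings \cite[Chapter VIII]{ZS}, they eventually lie in $\hat{\mathfrak m}_b^l$.
\end{proof}

\section{Background from Computational Algebraic Geometry}

We use the model of computation of \cite{FLgen}: exact real arithmetic, with an oracle for the real roots of a polynomial in one variable. If the input has algebraic coefficients, our algorithms run on a Turing machine. Theorem \ref{thm-undec} refers to Turing machines.

\subsection{Known Algorithms}
For semialgebraic sets we can eliminate quantifiers, find sample points, and compute connected components \cite{BPR}. For finitely presented algebras and modules we can test membership and compute kernels, intersections, eliminations, normalizations \cite{GP} and primary decompositions \cite{Ru}. The last two operations require factoring real polynomials, which quantifier elimination provides.

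We also use the following, which are Algorithms 14, 16 and 22 in the arXiv version of \cite{FLgen}.

\begin{algorithm}\label{alg-part}
Given finitely many semialgebraic functions on $\R^n$, we partition $\R^n$ into finitely many connected semialgebraic real-analytic submanifolds $S$ on which they are analytic. For each of the functions $g$ and each $S$, we obtain $P\in\RR[T]$ such that $P(g)=0$ on $S$, and the leading coefficient of $P$ is not identically zero on $S$.
\end{algorithm}

\begin{algorithm}\label{alg-ideal}
We compute generators for the vanishing ideal of a given semialgebraic set.
\end{algorithm}

\begin{algorithm}\label{alg-ML}
Given a semialgebraic differential operator $L$, we compute generators for $\mathcal M(L)=\{f\in\RR^N:L(Qf)=0\text{ for all }Q\in\RR\}$.
\end{algorithm}

\subsection{Rectilinearization}
We need an effective form of a theorem of Hironaka.

\begin{algorithm}\label{alg-rect}
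Given a semialgebraic set $E$ and semialgebraic functions $g_1,\cdots,g_p$ on $E$, we compute finitely many semialgebraic maps $\varphi:(0,1)^q\to E$, with $q\ge0$ depending on the map, whose images cover $E$. Each $g_l\circ\varphi$ is either zero or of the form $t^au(t)$, where $a\in\mathbb Z^q$, and $u$ is semialgebraic, analytic and nowhere zero near $[0,1]^q$.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
We add the coordinates to the list $g_l$, and replace $E$ by its image under $(g_l)$. So we may suppose that the $g_l$ are the coordinates of $\R^p$.

We first prove existence, by induction on $q=\dim E$. We may suppose that the Zariski closure $V$ of $E$ in $(\mathbb P^1)^p$ is irreducible. By \cite{Hi} there are a smooth projective variety $\tilde V$ over $\R$, a simple normal crossings divisor $D\subset\tilde V$, and a birational morphism $\tilde V\to V$ with two properties. It maps $\tilde V\setminus D$ isomorphically onto an open subset of $V$. Also, each coordinate and each polynomial in the description of $E$ is either zero on $\tilde V$ or has no zeros or poles outside $D$.

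Near a real point of $\tilde V$, each of these functions is zero or a Laurent monomial times a unit, in suitable \'etale coordinates $t$. After rescaling $t$, we may take the units to be among the components of a continuous semialgebraic map $U$ on $(-2,2)^q$ such that
\begin{equation}\label{cert}
\Phi(t,U(t))=0,\qquad\det\partial_U\Phi(t,U(t))\ne0
\end{equation}
for a square polynomial system $\Phi$. Finitely many of the cubes $(-1,1)^q$ cover the compact set $\tilde V(\R)$. Each open orthant of such a cube either maps into $E$ or misses it. The orthants of the first kind cover $E$ except for a set of smaller dimension, to which the induction hypothesis applies.

To compute the maps, we search. Note that \eqref{cert} forces a continuous $U$ to be analytic. Bound the number of maps, the dimensions, the exponents, and the number and degrees of the polynomials in $\Phi$ and in the graph of $U$. The existence of maps $\varphi$ with all the required properties, including \eqref{cert}, is then a first-order statement about the coefficients. We test this statement for increasing bounds. By the existence proof we eventually succeed, and a sample point gives the coefficients.
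\end{proof}

\section{H\"older Solutions I}

Fix $\A$ and $m$, and let $k$ be as in Theorem \ref{thm-fin}. A \underline{test} is a condition on $f\in C^\infty(\R^n,\R^N)$ of the form
\begin{equation}\label{test}
\sum_{i=1}^k\sum_{|\beta|\le\bar m}c_{i\beta}(\xi)\cdot\partial^\beta f(y_i(\xi))=0\quad\text{for all }\xi\in\Xi,
\end{equation}
where the set $\Xi$ and the maps $c_{i\beta}:\Xi\to\R^N$, $y_i:\Xi\to\R^n$ are semialgebraic. The points $y_i(\xi)$ may coincide.

\begin{algorithm}\label{alg-tests}
We compute a finite family $\mathcal T$ of tests, and an algebraic number $\alpha(T)\in[0,1]$ for each $T\in\mathcal T$. Every modulus of continuity $\omega$ determines a subfamily $\mathcal T_\omega$ with the following properties.
\begin{itemize}
\item[(i)] For $f\in C^\infty$, the system \eqref{sys} has a $C^{m,\omega}$ solution if and only if $f$ passes all the tests in $\mathcal T_\omega$.
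\item[(ii)] If $\omega(r)=r^\alpha$, then $\mathcal T_\omega=\{T:\alpha(T)<\alpha\}$.
\item[(iii)] If $0\le\alpha<1$ and $\omega(r)=o(r^\alpha)$, then $\mathcal T_\omega\supset\{T:\alpha(T)\le\alpha\}$.
\end{itemize}
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
Let $Y$ be the set of $k$-tuples $y=(y_1,\cdots,y_k)$ of distinct points of $\R^n$. For $y\in Y$ we list linear forms $\ell_\nu(y;P)$ in $P=(P_1,\cdots,P_k)\in\mathcal P^k$, together with numbers $d_\nu(y)\in(0,1]$. With $|\beta|\le m$ and $i\ne j$, the forms are
\begin{itemize}
\item the components of $\partial^\beta P_i(y_i)$, for which $d_\nu=1$;
\item the components of $|y_i-y_j|^{|\beta|-m}\partial^\beta(P_i-P_j)(y_j)$, for which $d_\nu=\min\{1,|y_i-y_j|\}$.
\end{itemize}
The system \eqref{sys} has a $C^{m,\omega}$ solution if and only if for every $R$ there is $C$ such that, whenever $y\in Y$ and $|y|\le R$, some $P\in\mathcal P^k$ satisfies
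\begin{equation}\label{primal}
\A(y_i)P_i(y_i)=f(y_i)\ \text{ for all }i,\qquad|\ell_\nu(y;P)|\le C\omega(d_\nu(y))\ \text{ for all }\nu.
\end{equation}
Necessity is Taylor's theorem. For sufficiency, we apply Theorem \ref{thm-fin} on each ball, with $H_x=\{P\in\mathcal P:\A(x)P(x)=f(x)\}$, and patch the solutions by a smooth partition of unity.

Let $V_y$ be the image of the linear map
\[
P\mapsto\big((\A(y_i)P_i(y_i))_i,(\ell_\nu(y;P))_\nu\big).
\]
For each set $\sigma$ of coordinates, let $(\lambda^\sigma(y),\mu^\sigma(y))$ be the elementary vector of $V_y^\perp$ with support $\sigma$ and first nonzero entry $1$. If there is none, let it be zero. These are finitely many semialgebraic functions of $y$, which we can compute. By Lemma \ref{lem-dual}, \eqref{primal} is solvable if and only if
\begin{equation}\label{dual}
\Big|\sum_i\lambda_i^\sigma(y)\cdot f(y_i)\Big|\le C\sum_\nu|\mu^\sigma_\nu(y)|\,\omega(d_\nu(y))\quad\text{for all }\sigma.
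\end{equation}

Apply Algorithm \ref{alg-rect} to $Y$ and the following functions: the coordinates of $y$, the entries of all $\lambda^\sigma$ and $\mu^\sigma$, the $d_\nu$, and $(1+|y|^2)^{-1}$. Fix $\sigma$ and one of the resulting maps $\varphi$, and substitute $y=\varphi$.

The monomial attached to $(1+|y|^2)^{-1}$ has nonnegative exponents. Call the variables that occur in it $w=(w_1,\cdots,w_{q'})$, and the others $t=(t_1,\cdots,t_q)$. Then $y$ stays bounded exactly when all $w_j$ stay away from zero. The coordinates of $y$ and the $d_\nu$ are bounded for fixed $w$, so they involve no negative powers of $t$. Choose a monomial $t^c$ such that $t^c\lambda^\sigma$ and $t^c\mu^\sigma$ involve none either. Then
\[
h_f(t,w)=t^c\sum_i\lambda^\sigma_i\cdot f(y_i)
\]
is smooth near $[0,1]^q\times(0,1]^{q'}$.

Let $I$ be the set of $\nu$ with $\mu_\nu^\sigma\circ\varphi\not\equiv0$. For $\nu\in I$ and $w\in[\varepsilon,1]^{q'}$, the functions $t^c|\mu^\sigma_\nu|$ and $d_\nu$ are comparable to monomials $t^{a_\nu}$ and $t^{b_\nu}$, with $a_\nu,b_\nu\in\N^q$. Hence $t^c\sum|\mu_\nu^\sigma|\omega(d_\nu)$ is comparable to the function $W_\omega(t)$ of \eqref{W}.

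It follows that \eqref{sys} has a $C^{m,\omega}$ solution if and only if $h_f$ satisfies (a) of Lemma \ref{lem-mono} for every pair $(\sigma,\varphi)$. For each such pair and each $\gamma\in\{0,\cdots,\kappa\}^q$, consider the condition
\[
\partial_{t'}^{\gamma'}h_f=0\quad\text{on the face }\{t'=0\}.
\]
By the chain rule this is a test $T$, and it does not involve $\omega$. These tests form $\mathcal T$. We put $\alpha(T)=\alpha(\gamma)$, and we place $T$ in $\mathcal T_\omega$ when $\gamma$ is forbidden for $\omega$. Lemma \ref{lem-mono} gives (i), and Lemma \ref{lem-exp} gives (ii) and (iii).
\end{proof}

\section{H\"older Solutions II}

We now replace the tests, which involve several points, by differential operators.

\begin{algorithm}[Main Algorithm for H\"older Classes]
Given $\A$ and $m$, we compute the objects in Theorem \ref{thm-holder}.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
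Run Algorithm \ref{alg-tests}, and use one value of $\bar m$ for all the tests. Let $\mathcal T'\subset\mathcal T$. For $x\in\R^n$, let $G_x$ be the space of $\bar m$-jets $J^{\bar m}_xf$ such that
\begin{equation}\label{single}
\sum_{i:\,y_i(\xi)=x}\ \sum_{|\beta|\le\bar m}c_{i\beta}(\xi)\cdot\partial^\beta f(x)=0
\end{equation}
for every test in $\mathcal T'$ and every $\xi\in\Xi$. The family $(G_x)$ is semialgebraic, and we can compute it. The components of the orthogonal projection of $J_x^{\bar m}f$ onto $G_x^\perp$ form a finite set $\mathscr L(\mathcal T')$ of semialgebraic differential operators.

Suppose $\mathcal T'=\mathcal T_\omega$. We claim that, for $f\in C^\infty$, the system \eqref{sys} has a $C^{m,\omega}$ solution if and only if $\mathscr L(\mathcal T')$ annihilates $f$. If $f$ is annihilated, we sum \eqref{single} over the distinct points $x$ among the $y_i(\xi)$ and obtain \eqref{test}. So a solution exists by (i). Conversely, suppose a solution exists, and fix a test in $\mathcal T'$ together with $\xi$ and $x$. Choose $Q\in\RR$ whose $\bar m$-jet is $1$ at $x$ and $0$ at every $y_i(\xi)\ne x$. The system is also solvable for $Qf$, and \eqref{test} for $Qf$ is \eqref{single} for $f$. This proves the claim.

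Since $[\A;C^{m,\omega}]$ is an $\RR$-module, the claim gives
\begin{equation}\label{cap}
[\A;C^{m,\omega}]=\bigcap_{L\in\mathscr L(\mathcal T_\omega)}\mathcal M(L).
\end{equation}
Using Algorithm \ref{alg-ML}, we compute generators for the right side with each subset of $\mathcal T$ in place of $\mathcal T_\omega$. This is the finite list in Theorem \ref{thm-holder}.

Let $\alpha_0<\cdots<\alpha_K$ be the distinct numbers among $0$, $1$ and the $\alpha(T)$. Put $\mathcal T_j=\{T:\alpha(T)\le\alpha_{j-1}\}$, and let $\mathcal M_j$ be the corresponding module on the list. If $\omega(r)=r^\alpha$ and $\alpha_{j-1}<\alpha\le\alpha_j$, then $\mathcal T_\omega=\mathcal T_j$ by (ii). So the claim and \eqref{cap} give the assertions about $C^{m,\alpha}$, with the operators $\mathscr L(\mathcal T_j)$.

Finally, let $\alpha_{j-1}\le\alpha<\alpha_j$, and suppose \eqref{sys} has a solution $F\in c^{m,\alpha}$. Then $F\in C^{m,\omega}$ for some $\omega(r)=o(r^\alpha)$. To find $\omega$, add sufficiently small multiples of concave moduli for the $m^{th}$ derivatives of $F$ on the balls of integer radius, add $r$, and normalize. By (i) and (iii), $f$ passes the tests in $\mathcal T_j$, so there is a solution in $C^{m,\alpha_j}$. The converse holds because $C^{m,\alpha_j}\subset c^{m,\alpha}$. Theorem \ref{thm-holder} is proved.
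\end{proof}

\section{Smooth Solutions I}

In this section $f\in\RR^N$, and we express smooth and analytic solvability in terms of local rings.

Apply Algorithm \ref{alg-part} to the entries of $\A$. Fix a piece $S$, and let $\delta_S\in\RR$ be the product of the leading coefficients that the algorithm provides. The polynomials and the functions $\delta_SA_{ij}$ generate a ring of analytic functions on $S$. This ring is a domain, it is finite over $\RR$, and Algorithm \ref{alg-ideal} gives a presentation of it. We compute its normalization $B_S=\RR[z_1,\cdots,z_p]/\mathfrak a_S$, which is again finite over $\RR$.

Each $z_j$ is a quotient of analytic functions on $S$ and is integral over them. Since the local rings of $S$ are factorial, $z_j$ is analytic on $S$. Thus $B_S$ is a ring of analytic semialgebraic functions on $S$, and $B_S\otimes\C$ is a normal domain. The corresponding variety $X_S\subset\C^{n+p}$ has dimension $\dim S$ and contains the graph $\Sigma_S$ of $z:S\to\R^p$.

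Let $X$ be the disjoint union of the $X_S$, and put $B=\prod B_S$ and $\Sigma=\bigcup\Sigma_S$. The projection $\pi:X\to\C^n$ is finite, hence proper. Let $\delta\in B$ and the matrix $\A'$ over $B$ be given on $X_S$ by $\delta_S$ and $\delta_S\A$. Put
\[
g_F=\A'\,(F\circ\pi)-\delta\,(f\circ\pi).
\]
Each $\delta_S$ is nonzero on a dense subset of $S$. Therefore a continuous $F$ solves \eqref{sys} on an open set $U\subset\R^n$ if and only if $g_F=0$ on $\Sigma\cap\pi^{-1}(U)$.

For $Z\subset\pi^{-1}(\R^n)$ and $a\in\R^n$, write $Z_a=Z\cap\pi^{-1}(a)$. Let $\mathcal N(Z)$ be the module of all $f$ such that, for every $a\in\R^n$,
\begin{equation}\label{loc}
\text{some }F\in\OO_a^M\text{ satisfies }g_F=0\text{ in }\OO_{X,b}^N\text{ for all }b\in Z_a.
\end{equation}
The $\OO_a$-module $\bigoplus_{b\in Z_a}\OO_{X,b}^N$ is finite, and its adic topology is the product of the $\mathfrak m_b$-adic topologies. Its submodules are closed, by Krull's theorem. So \eqref{loc} holds as soon as
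\begin{equation}\label{approx}
\text{for each }l,\text{ some polynomial }P\text{ has }g_P\in\mathfrak m_b^l\OO^N_{X,b}\text{ for all }b\in Z_a.
\end{equation}

We use two choices of $Z$. Let $Z^\infty$ be the closure of $\Sigma$. Let $Z^{\an}$ be the union of the connected components of $\pi^{-1}(\R^n)$ that meet $\Sigma$; it may contain nonreal points. Both sets are semialgebraic, and we can compute them.

\begin{lemma}\label{lem-smooth}
We have $\bigcap_m[\A;C^m]\subset\mathcal N(Z^\infty)$. If $f\in\mathcal N(Z^\infty)$, then \eqref{sys} has a real-analytic solution near each point of $\R^n$.
\end{lemma}

\begin{proof}
Fix $a$, and let $b\in Z_a^\infty$ lie in $X_S$. Apply Algorithm \ref{alg-rect} to a bounded neighborhood of $b$ intersected with $\Sigma_S$, and to the coordinate functions. These functions are bounded, so the resulting maps extend analytically past the closed cubes. Every neighborhood of $b$ meets $\Sigma_S$ in a set of dimension $\dim S$. Hence one of the maps, $\varphi$, has generic rank $\dim S$ and satisfies $\varphi(t^0)=b$ for some $t^0\in[0,1]^q$.

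Let $F$ be a $C^m$ solution, and let $P=J_a^mF$. On $\Sigma$ we have $g_P=\A'\,((P-F)\circ\pi)$. So $g_P\circ\varphi=o(|t-t^0|^m)$ in the open cube, and this analytic function therefore vanishes to order $m$ at $t^0$. By Lemma \ref{lem-chev}, $g_P\in\mathfrak m_b^l\OO_{X,b}^N$ once $m$ is large compared with $l$. Since $Z_a^\infty$ is finite, \eqref{approx} follows.

Conversely, let $F$ satisfy \eqref{loc} for $Z^\infty$. Then $g_F=0$ on a neighborhood of $Z_a^\infty$ in $X$. As $\pi$ is proper on $Z^\infty$, this neighborhood contains $\Sigma\cap\pi^{-1}(U)$ for a small ball $U\subset\R^n$ about $a$. The real part of $F$ solves \eqref{sys} on $U$.
\end{proof}

We recall some facts from \cite[Sections 1.3, 1.4 and 8.4]{Ho}. The class $C^\Lambda$ is a ring containing $C^{\an}$, and it is stable under differentiation and under pullback by analytic maps. If $\sum1/\Lambda_k<\infty$, it admits partitions of unity. If $\sum1/\Lambda_k=\infty$, it is quasianalytic: a function of this class on an interval is zero if it is flat at one point.

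\begin{lemma}\label{lem-an}
If $\sum1/\Lambda_k=\infty$, then $[\A;C^\Lambda]\subset\mathcal N(Z^{\an})\subset[\A;C^{\an}]$.
\end{lemma}

\begin{proof}
Let $F\in C^\Lambda$ solve \eqref{sys}. For $b\in\pi^{-1}(\R^n)$, substitute the Taylor series of $F$ at $\pi(b)$ into $g_F$, obtaining $\hat g_b\in\hat\OO_{X,b}^N$. The proof of Lemma \ref{lem-smooth} shows that $\hat g_b=0$ for $b\in\Sigma$. We show that the same holds on $Z^{\an}$. The Taylor polynomials of $F$ then satisfy \eqref{approx}, and the first inclusion follows.

Let $\rho:\tilde X\to X$ be a resolution of singularities. By Lemma \ref{lem-chev}, $\hat g_b=0$ if and only if its pullback to any one point of $\rho^{-1}(b)$ is zero. Since $X$ is normal, the proper map $\rho$ has connected fibers. So each component of $Z^{\an}$ has a connected semialgebraic preimage. Any two points of that preimage are joined within it by a chain of arcs $\eta:[0,1]\to\tilde X$, each analytic up to its endpoints and contained in a coordinate chart.

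Fix such an arc. Let $G_\beta(\tau)$ be the $\beta^{th}$ derivative, in the chart, of the pulled-back series at $\eta(\tau)$. By the chain rule, $G_\beta$ is a finite combination, with analytic coefficients, of $1$ and derivatives of $F$ evaluated along the real arc $\pi\circ\rho\circ\eta$. Hence $G_\beta$ is of class $C^\Lambda$. We also have
\[
G_\beta'=\sum_j\eta_j'\,G_{\beta+e_j},
\]
since at each $\tau$ this identity involves only a finite jet of $F$, and it holds for polynomials. If all $G_\beta$ vanish at one point, they are therefore flat there, and so they vanish identically. Thus the vanishing of $\hat g_b$ spreads from $\Sigma$ to $Z^{\an}$.

For the second inclusion, restrict the coherent sheaf $\pi_*\OO_X$ to $\R^n$. Its stalk at $a$ is $\bigoplus_{\pi(b)=a}\OO_{X,b}$. Since $Z^{\an}$ is open and closed in $\pi^{-1}(\R^n)$, the terms with $b\in Z^{\an}$ form a direct summand $\mathcal B$, which is coherent over $\OO=\OO_{\C^n}|_{\R^n}$. The kernel $\mathcal K$ of $\A':\OO^M\to\mathcal B^N$ is coherent too. So $H^1(\R^n,\mathcal K)=0$, by Cartan's Theorem B for $\R^n$ \cite{Ca}. If $f\in\mathcal N(Z^{\an})$, then $\delta f$ is a section of the image sheaf, and hence it is the image of a global section $F$ of $\OO^M$. The real part of $F$ solves \eqref{sys}.
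\end{proof}

\section{Smooth Solutions II}

\begin{algorithm}[Main Algorithm for Smooth Classes]\label{alg-N}
Given a semialgebraic set $Z\subset\pi^{-1}(\R^n)$, we compute generators for $\mathcal N(Z)$.
\end{algorithm}

\begin{proof}[\textbf{Explanation}]
The obstacle is that \eqref{loc} refers to only part of the fiber $\pi^{-1}(a)$. We separate that part from the rest by means of the standard \'etale scheme of idempotents.

Write $B=\RR[z_1,\cdots,z_p]/\mathfrak a$, and find monic $P_j\in\RR[T]$ with $P_j(z_j)=0$ in $B$. The algebra $\bar B=\RR[z]/(P_1(z_1),\cdots,P_p(z_p))$ maps onto $B$ and has a monomial basis $\theta_1,\cdots,\theta_D$ over $\RR$. Introduce variables $e=(e_1,\cdots,e_D)$, and put $\mathbf e=\sum e_i\theta_i$. Let $\mathscr S$ be the quotient of $\RR[e]$ by the $D$ coefficients of $\mathbf e^2-\mathbf e$, and let $U\subset\C^{n+D}$ be their zero set.

A point $u=(a,e)$ of $U$ is an idempotent in the fiber of $\bar B$ at $a$. Such idempotents correspond bijectively to the subsets of the finite set
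\[
\{(a,z):P_j(a,z_j)=0\text{ for all }j\}\supset\pi^{-1}(a),
\]
the subset being the one where $\mathbf e=1$. Let $U_Z$ consist of those $u$ for which $a\in\R^n$ and the subset is $Z_a$. This is a semialgebraic set that we can compute, and it has one point over each $a\in\R^n$.

The Jacobian of $\mathbf e^2-\mathbf e$ with respect to $e$ is multiplication by $2\mathbf e-1$, whose square is $1$ on $U$. So the analytic local ring at $u=(a,e)$ is $\OO_a$. Consequently $\OO_a$ is faithfully flat over the localization $\mathscr S_u$ of $\mathscr S$ at the ideal of functions vanishing at $u$.

Define a finite $\mathscr S$-module and an $\RR$-linear map by
\[
\mathcal Q=(\mathscr S\otimes_{\RR}B)^N\big/\,\mathbf e\A'\mathscr S^M,\qquad\Theta:\RR^N\to\mathcal Q,\quad\Theta f=\mathbf e\delta f.
\]
Let $u=(a,e)\in U_Z$. Tensoring over $\mathscr S$ with $\OO_a$ turns $\mathscr S\otimes_{\RR}B$ into $\bigoplus_{\pi(b)=a}\OO_{X,b}$. It turns $\mathbf e$ into the idempotent that equals $1$ on the terms with $b\in Z_a$ and $0$ on the others. Hence \eqref{loc} says that $\Theta f=0$ in $\mathcal Q\otimes_{\mathscr S}\OO_a$. By faithful flatness, this means that $\Theta f=0$ in $\mathcal Q\otimes_{\mathscr S}\mathscr S_u$.

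Compute a primary decomposition $0=\bigcap\mathcal Q_i$ in $\mathcal Q$, with primes $\mathfrak p_i$. The kernel of localization at $u$ is the intersection of the $\mathcal Q_i$ for which $\mathfrak p_i$ vanishes at $u$. Therefore
\[
\mathcal N(Z)=\Theta^{-1}\Big(\bigcap\{\mathcal Q_i:\mathfrak p_i\text{ vanishes at some point of }U_Z\}\Big).
\]
Quantifier elimination tells us which $i$ occur. We compute the preimage of this intersection under the $\RR[e]$-linear extension of $\Theta$ to $\RR[e]^N$, and then eliminate $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Local analytic solutions can be patched by a partition of unity. So Lemma \ref{lem-smooth} gives
\[
\mathcal N(Z^\infty)=[\A;C^\infty]=\bigcap_m[\A;C^m],
\]
and this module equals $[\A;C^\Lambda]$ when $\sum1/\Lambda_k<\infty$. When the series diverges, Lemma \ref{lem-an} gives $\mathcal N(Z^{\an})=[\A;C^{\an}]=[\A;C^\Lambda]$. Algorithm \ref{alg-N} computes generators in both cases.
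\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Rewrite $\A F=g$ as the system $\A F-gG=0$, $G=1$, whose right side is polynomial. Theorems \ref{thm-holder} and \ref{thm-smooth} reduce the three questions to membership tests. If there is no $C^\infty$ solution, then for some $m$ there is no $C^m$ solution. We apply Theorem \ref{thm-holder} for $m=0,1,2,\cdots$ until membership fails. The admissible values of $s$ form a finite union of intervals $(m+\alpha_{j-1},m+\alpha_j]$, and this union is nonempty if there is a continuous solution.
\end{proof}

\section{Critical Exponents}

For $\nu=1,\cdots,q$, let $a_\nu,b_\nu\in\mathbb Z^q$, where all entries of $b_\nu$ are positive. For $(x,y)\in\R^q\times\R^q$, consider the equation
\begin{equation}\label{binom}
\sum_{\nu=1}^qx^{-a_\nu}\big(1+y_\nu^2x^{-2b_\nu}\big)F_\nu(x,y)=1.
\end{equation}
We clear denominators by a monomial, so that the coefficients are binomials and the right side is a monomial.

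\begin{lemma}\label{lem-binom}
This equation has a solution of smoothness $s$ if and only if for every $v\in[0,\infty)^q$ there is $\nu$ with $a_\nu\cdot v\ge s\,b_\nu\cdot v$.
\end{lemma}

\begin{proof}
Write $s=m+\alpha$ with $0<\alpha\le1$, and put $d_\nu=|x^{b_\nu}|$.

Suppose a solution exists. The function $1/(1+\tau^2)$ is not a polynomial, so it has a nonzero divided difference of order $m+1$. Hence there are points $\tau_i$ and weights $\mu_i$ with $\sum\mu_i=1$ and
\[
\sum_i\mu_i(1+\tau_i^2)P(\tau_i)=0\quad\text{whenever }\deg P\le m.
\]
Fix $x\in(0,1]^q$. Evaluate \eqref{binom} at $y_\nu=\tau_{i_\nu}d_\nu$, multiply by $\mu_{i_1}\cdots\mu_{i_q}$, and sum over all the indices. In the $\nu^{th}$ term we sum first over $i_\nu$ and use Taylor's theorem in $y_\nu$. The result is $1\le C\sum_\nu x^{sb_\nu-a_\nu}$, with $C$ independent of $x$. Taking $x_j=e^{-Tv_j}$ and $T\to\infty$ gives the condition.

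Conversely, assume the condition. It suffices to solve on each region $\max|x_j|<R$. At each point of this region with $x_1\cdots x_q\ne0$, some $\nu$ satisfies $|x^{a_\nu}|\le C_Rd_\nu^s$. Let $\chi\ge0$ be a smooth function of compact support that equals $1$ on $[0,C_R]$. Put $\chi_\nu=\chi(|x^{a_\nu}|/d_\nu^s)$, so that $\sum\chi_\nu\ge1$, and set
\[
F_\nu=\frac{\chi_\nu}{\chi_1+\cdots+\chi_q}\cdot\frac{x^{a_\nu}}{1+y_\nu^2/d_\nu^2}.
\]
These functions solve \eqref{binom} off the hyperplanes $x_j=0$. Any product of the operators $x_j\partial_{x_j}$ and $d_\nu\partial_{y_\nu}$, applied to $F_\nu$, gives $O(d_\nu^s)$. Since $d_\nu\le C|x_j|$ for every $j$, we get $|\partial^\beta F_\nu|\le C_\beta d_\nu^{s-|\beta|}$.

Extend $F_\nu$ by zero to $\{d_\nu=0\}$. As $d_\nu$ is Lipschitz, the extension is $C^m$. It is also $C^{m,\alpha}$. Indeed, if two points are closer than a small multiple of the larger value of $d_\nu$, we use the bound for $|\beta|=m+1$; otherwise we use the bound for $|\beta|=m$. By continuity, the equation with denominators cleared holds everywhere in the region.
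\end{proof}

Example \ref{ex1} is the case $a_1=(1,0)$, $a_2=(0,1)$, $b_1=(1,1)$, $b_2=(1,2)$.

\begin{proof}[Proof of Theorem \ref{thm-alg}]
Let $\Gamma$ be the $q\times q$ companion matrix of the minimal polynomial of $s_0$ over $\mathbb Q$. The eigenvalue $s_0$ is simple, so it has a right eigenvector $v^0$ and a left eigenvector $\ell$ with $\ell v^0>0$. Choose a rational simplicial cone that contains $v^0$ in its interior and on whose generators $\ell$ is positive. Using these generators as a basis, we may suppose that $v^0$ and $\ell$ have positive entries, with $\Gamma$ still rational.

Let $\Omega$ be a rational matrix with positive entries, so close to the identity that $\ell\Omega^{-1}$ has positive entries. Multiplying $\Omega$ by a positive integer, we make $\Omega$ and $\Omega\Gamma$ integral. Let $b_\nu$ and $a_\nu$ be the rows of $\Omega$ and $\Omega\Gamma$, respectively.

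The condition of Lemma \ref{lem-binom} fails exactly when some $v\in[0,\infty)^q$ satisfies $s\Omega v>\Omega\Gamma v$ in every coordinate. If $s>s_0$, then $v=v^0$ does so. Conversely, multiplying such an inequality by $\ell\Omega^{-1}$ gives $s\,\ell v>s_0\,\ell v$, and hence $s>s_0$.
\end{proof}

\section{All Orders of Smoothness at Once}

We work on $\C^{d+1}=\R^{2d+2}$, with coordinates $z=(z_1,\cdots,z_d)$ and $u$. Our unknowns are complex-valued $C^m$ functions, and each complex equation stands for two real ones. Let $F^\flat$ be the holomorphic part of $J_0^mF$, that is, the sum of its terms free of $\bar z$ and $\bar u$. Then $F\mapsto F^\flat$ is a ring homomorphism to $\C[z,u]/(z,u)^{m+1}$.

Let $w=(w_1,w_2,\cdots)$ be a list of independent linear forms in $z,u$, and let $c\in\{0,1,2\}$. We say that $F$ has \underline{type} $(w,c)$ if
\[
w_1^{c+2}F=|w|^2G\quad\text{for some }G\in C^m.
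\]
Note that this equation does not mention $m$. Below, a nonpositive power of an ideal means the unit ideal.

\begin{lemma}\label{lem-type}
If $F$ has type $(w,c)$ near the origin, then $F^\flat\in(w)^{m+1-c}$. Conversely, every polynomial in the ideal $(w)^{m+1-c}\subset\C[z,u]$ has type $(w,c)$.
\end{lemma}

\begin{proof}
Complete $w$ to a system of coordinates $(w,w')$. For fixed small $w'$, expand $F$ and $G$ to order $m$ in $w,\bar w$, and compare holomorphic terms of degree at most $m+2$ in the equation. The right side has none, so $\partial_w^\beta F(0,w')=0$ for $|\beta|\le m-c$. Differentiating in $w'$ proves the first assertion.

For the second, $G=w_1^{c+2}F/|w|^2$ is a sum of polynomials times functions of $w$ that are smooth for $w\ne0$ and homogeneous of degree at least $m+1$. Such functions are $C^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-undec}]
Let $p\in\mathbb Z[\beta_1,\cdots,\beta_d]$, and let $V_m$ be the complex span of the monomials $z^\beta$ with $|\beta|=m$ and $p(\beta)=0$. By the negative solution of Hilbert's tenth problem \cite{Mat}, no algorithm decides from $p$ whether $V_m=0$ for all $m$. Put $D_i=z_i\partial_{z_i}$, so that $V_m$ is the kernel of $p(D_1,\cdots,D_d)$ on forms of degree $m$ in $z$.

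We first express $D_i$ by linear equations. Suppose $P^\flat$ is a form of degree $m$ in $z$. Introduce an unknown $P'$ of type $(z+ue_i,1)$, an unknown $Q$ of type $(z,2)$, and a free unknown $R$, subject to
\[
P'=P+uQ+u^2R.
\]
Here $e_i$ is the $i^{th}$ unit vector. By Lemma \ref{lem-type}, $(P')^\flat$ is a form of degree $m$ in $z+ue_i$, and $Q^\flat\in(z)^{m-1}$. Setting $u=0$ shows that $(P')^\flat=P^\flat(z+ue_i)$. Comparing the terms linear in $u$ then gives
\[
(z_iQ)^\flat=D_iP^\flat.
\]
Conversely, if $P$ is itself a form of degree $m$ in $z$, the equations are solved by $P'=P(z+ue_i)$, $Q=\partial_{z_i}P$ and a polynomial $R$. In that case $z_iQ=D_iP$.

Start with an unknown $P$ of type $(z,1)$, and iterate this construction once for each factor of each monomial of $p$. We obtain a linear combination $\hat P$ of the unknowns with $\hat P^\flat=p(D_1,\cdots,D_d)P^\flat$. Impose the equation $\hat P=0$. We now have a homogeneous system, independent of $m$, with rational polynomial coefficients. Every $C^m$ solution near the origin has $P^\flat\in V_m$, and every $P\in V_m$ extends to a global solution.

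Finally, introduce an unknown $H$ of type $((z,u),0)$, free unknowns $H_0,\cdots,H_d$, and the equation
\begin{equation}\label{out}
P+H+\bar uH_0+\sum_{j=1}^d\bar z_jH_j=f,
\end{equation}
where $f$ is a real polynomial. By Lemma \ref{lem-type}, the whole system has a $C^m$ solution if and only if $f^\flat\in V_m$. Let $\A$ be its real matrix, with the real part of \eqref{out} as the first row. Let $\B$ be the matrix obtained by omitting $P$ from \eqref{out}. Then
\begin{equation}\label{AB}
\begin{aligned}
(f,0,\cdots,0)\in[\A;C^m]&\iff f^\flat\in V_m,\\
(f,0,\cdots,0)\in[\B;C^m]&\iff f^\flat=0.
\end{aligned}
\end{equation}
These two conditions on $f$ agree if and only if $V_m=0$, as we see by taking $f=\operatorname{Re}z^\beta$.

For (a), multiply every row of $\A$ and $\B$ except the first by the indicator function of the unit ball. This preserves \eqref{AB}. It also forces the polynomial right sides in those rows to vanish outside the ball, and hence everywhere. So the new matrices have the same $C^m$-closure if and only if $V_m=0$.

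For (b), return to the polynomial matrix $\A$, and add real variables $\xi_1,\cdots,\xi_N$, one for each row. Consider the list of all polynomials $\sum_i\xi_iA_{ij}(x)$ and $\xi_i\xi_{i'}$. A polynomial $\xi_1h(x,\xi)$ lies in the $C^m$-closure of this list if and only if $(h(x,0),0,\cdots,0)\in[\A;C^m]$. The ``if'' part is clear. For ``only if'', set $\xi=\varepsilon e_i$, divide by $\varepsilon$, and let $\varepsilon\to0$. We form the same list for $\B$, take $g=\xi_1$, and apply \eqref{AB}.
\end{proof}

The polynomial $g$ cannot be dropped from (b). Two lists of polynomials have the same $C^m$-closure for all $m$ exactly when they have the same $C^\infty$-closure, and Theorem \ref{thm-smooth} decides whether they do.

\end{document}
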